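\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Cint}{\operatorname{int}C}
\newcommand{\cont}{\mathscr{C}}
\newcommand{\set}[2]{\{#1\mid #2\}}

\begin{document}
\title[Uniqueness of fixed points without compactness]{Uniqueness of the fixed point of a nonexpansive map from its semidifferential, without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider maps that are nonexpansive in a metric with convex balls on a subset of a normed space. Akian, Gaubert and Nussbaum proved that a fixed point of such a map is unique if the semidifferential there has no nonzero fixed point and satisfies a Fredholm-type compactness condition. We replace these two assumptions by a weaker one: every nonempty closed convex set invariant under the semidifferential contains the origin. This holds, for instance, when the identity minus the semidifferential has dense range. We show that no weaker condition on the semidifferential is sufficient for the class of metrics considered. Using the recent fixed point theorem for reflexive spaces, we deduce that the compactness condition can simply be deleted in such spaces, and we prove that this property, required of all renormed subspaces, characterizes reflexivity. For Shapley operators on an arbitrary compact state space, we show that the exact first order condition is the absence of disjoint closed dominions.
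\end{abstract}
\maketitle

\section{Introduction}
The dynamic programming operators of stochastic control and of zero-sum games are nonexpansive in the sup-norm, and the maps of nonlinear Perron-Frobenius theory are nonexpansive in Hilbert's or Thompson's metric. In both settings, one often knows a fixed point $v$ of the map $f$, and one would like to rule out any other by looking at $f$ only to first order at $v$.

Criteria of this kind were given by Nussbaum~\cite{Nus} for differentiable maps on cones, and by Akian and Gaubert~\cite{AG} for convex maps on $\R^n$. Akian, Gaubert and Nussbaum~\cite[Theorem~6.1]{AGN} then treated semidifferentiable maps, for a class of metrics on open subsets of a Banach space. They proved that $v$ is the only fixed point of $f$ provided that $0$ is the only fixed point of the semidifferential $f'_v$, and that $\id-f'_v$ has the following compactness property:
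\begin{enumerate}
\item[(F)] every bounded sequence $(x_j)$ such that $x_j-f'_v(x_j)\to0$ has a convergent subsequence.
\end{enumerate}
They pointed out that (F) fails for some very simple maps~\cite[Remark~6.3]{AGN}, and that it cannot be omitted from their local uniqueness lemma. However, their counterexample to the latter is not nonexpansive, so the role of (F) in the main theorem was left undecided.

The later refinements that we know of are finite dimensional, and (F) is then automatic. Akian, Gaubert and Hochart~\cite{AGH} characterized the uniqueness of the eigenvector of a Shapley operator on $\R^n$ by means of dominions. Lins~\cite{Lins} obtained a necessary and sufficient condition for polyhedral norms. Both criteria use more than the semidifferential.

In this paper, we determine what is needed in place of (F). It is a convexity condition:
\begin{enumerate}
\item[(C)] every nonempty closed convex set invariant under $f'_v$ contains $0$.
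\end{enumerate}
Our main results are Theorem~\ref{th-main}, which shows that (C) implies uniqueness, and Theorem~\ref{th-conv}, which shows that every homogeneous nonexpansive map violating (C) is the semidifferential of a map with several fixed points, for a suitable metric. Theorem~\ref{th-main} contains~\cite[Theorem~6.1]{AGN}, and it requires neither completeness, nor geodesics, nor more than directional derivatives. It applies whenever $\id-f'_v$ has dense range, and in particular to the example of~\cite[Remark~6.3]{AGN}.

We also settle the question of whether (F) can just be deleted from~\cite[Theorem~6.1]{AGN}. The answer is positive in reflexive spaces. It is negative, even for $\cont^\infty$ maps defined on the whole space, in $c_0$, in $\ell^1$, and in a renormed subspace of every nonreflexive space (Theorem~\ref{th-refl}). Reflexivity plays a comparable part in the work of Mazet and Vigu\'e~\cite{MV} on the fixed points of holomorphic maps. When $f'_v$ is nonlinear, the positive answer relies on the fixed point theorem of the recent preprint~\cite{OAI}, recalled as Theorem~\ref{th-oai}. No other result below depends on that preprint.

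The paper is organized as follows. Property (C) is compared with other conditions in~\S\ref{sec-prel}. The uniqueness theorem is proved in~\S\ref{sec-main}, its converse in~\S\ref{sec-conv}, and the characterization of reflexivity in~\S\ref{sec-refl}. In~\S\ref{sec-cones}, we apply the uniqueness theorem to cones that need not be normal. In~\S\ref{sec-shapley}, we find the exact first order criterion for Shapley operators on a compact state space (Theorem~\ref{th-shapley}), and we illustrate it in~\S\ref{sec-ex}. The results of~\cite{AGN} are numbered as in the arXiv version.

\section{Preliminary results about invariant convex sets}\label{sec-prel}
In this section, $(E,\|\cdot\|)$ is a real normed space, and $h:E\to E$ is nonexpansive and \emph{homogeneous}, meaning that $h(tx)=th(x)$ for $t\geq0$. A set $K$ is \emph{invariant} if $h(K)\subset K$. We say that $h$ has \emph{Property}~(C) if every nonempty closed convex invariant set contains $0$. The closed balls centered at $0$ are invariant, so it is enough to test bounded sets. Testing singletons shows that, under (C), the only fixed point of $h$ is $0$.

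A Banach space has the \emph{fixed point property} if every nonexpansive self-map of a nonempty bounded closed convex subset has a fixed point. This is classical for reflexive spaces with normal structure~\cite{Kirk} and for uniformly nonsquare spaces~\cite{GLM}. The general reflexive case was obtained in 2026.

\begin{theorem}[{\cite[Theorem~1.1]{OAI}}]\label{th-oai}
Every real reflexive Banach space has the fixed point property.
\end{theorem}

\begin{proposition}\label{prop-C}
The map $h$ has Property~{\rm(C)} in each of the following cases:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{c-F} $E$ is complete, $\id-h$ has Property~{\rm(F)}, and $0$ is the only fixed point of $h$;
\item\label{c-fpp} $E$ is a Banach space with the fixed point property, and $0$ is the only fixed point of $h$;
\item\label{c-dense} the range of $\id-h$ is dense in $E$;
\item\label{c-weak} every orbit of $h$ converges weakly to $0$;
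\item\label{c-lin} $E$ is reflexive, $h$ is linear, and $0$ is the only fixed point of $h$.
\end{enumerate}
Moreover, when $h$ is linear, {\rm(C)} is equivalent to~\ref{c-dense}.
\end{proposition}
\begin{proof}
Let $K$ be a bounded closed convex invariant set, and let $u\in K$.

\ref{c-F}: The strict contraction $x\mapsto u/j+(1-1/j)h(x)$ has a fixed point $x_j\in K$, and $x_j-h(x_j)\to0$. By (F), a subsequence converges to a point of $K$. This point is fixed by $h$, so it is $0$.

\ref{c-fpp}: The map $h$ has a fixed point in $K$, which must be $0$.

\ref{c-dense}: We use the classical bound of the escape rate by the displacement, see~\cite{KN}. Let $T(x)=u+h(x)$. Then $T^n(0)\in nK$ for all $n\geq1$, by induction, since $u+h(nK)\subset K+nK=(n+1)K$. As $T$ is nonexpansive, we have for every $x\in E$
\[
n\operatorname{dist}(0,K)\leq\|T^n(0)\|\leq2\|x\|+\|T^n(x)-x\|\leq2\|x\|+n\|T(x)-x\|\enspace.
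\]
Hence $\operatorname{dist}(0,K)\leq\|u-(x-h(x))\|$, and the right hand side can be made arbitrarily small.

\ref{c-weak}: The set $K$ is weakly closed and contains the orbit of $u$.

\ref{c-lin}: The Ces\`aro means of the orbit of $u$ have a weak cluster point in $K$, and this point is fixed by $h$.

Finally, if $h$ is linear and~\ref{c-dense} fails, there is a nonzero $\phi\in E^*$ such that $\phi\circ h=\phi$. The hyperplane $\phi^{-1}(1)$ is then invariant.
\end{proof}

\section{General uniqueness result}\label{sec-main}
In this section, $V$ is an open subset of a real normed space $(E,\|\cdot\|)$, $d$ is a metric on $V$, and $v\in V$. We shall use the following assumptions:
\begin{enumerate}[label={\rm(H\arabic*)}]
\item\label{H1} $d$ induces the norm topology on $V$, and $d(x,y)/\|x-y\|\to1$ when $x,y\to v$ with $x\neq y$;
\item\label{H2} the closed balls of $(V,d)$ are convex;
\item\label{H3} for every $w\in V\setminus\{v\}$,
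\[
\liminf_{z\to v,\;z\neq v}\frac{d(z,w)-d(v,w)}{d(z,v)}<0\enspace.
\]
\end{enumerate}
The first two are (B1) and (B2) of~\cite{AGN}, except that $E$ need not be complete. Assumption (B3) there asks, for all $w\in V$ and $s\in(0,1)$, for a point $z$ such that $d(v,z)=sd(v,w)$ and $d(z,w)=(1-s)d(v,w)$. This clearly implies~\ref{H3}. So does the condition that distances from $v$ are infima of lengths:
\begin{enumerate}
\item[(L)] for all $w\in V$ and $r>d(v,w)$, there is a $1$-Lipschitz path $\gamma:[0,r]\to(V,d)$ from $v$ to $w$.
\end{enumerate}
Indeed, for $w\neq v$ and small $s>0$, take $r=d(v,w)+s^2$ and $z=\gamma(s)$. Then $d(z,v)\leq s$ and $d(z,w)\leq d(v,w)-s(1-s)$.

We say that $G\subset V$ is \emph{radial at $v$} if, for every $x\in E$, we have $v+tx\in G$ for all small $t\geq0$. Every neighborhood of $v$ is radial at $v$. The \emph{directional derivative} of a map $f:G\to E$ is
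\begin{equation}\label{e-dir}
f'_v(x)=\lim_{t\to0^+}\frac{f(v+tx)-f(v)}{t}\enspace,
\end{equation}
when this limit exists in norm. The map $f$ is \emph{semidifferentiable} at $v$ if, in addition, $f'_v$ is continuous and $f(v+x)=f(v)+f'_v(x)+o(\|x\|)$. The theorem does not need this stronger property.

\begin{theorem}\label{th-main}
Let $(V,d)$ satisfy~\ref{H1}--\ref{H3}, let $G\subset V$ be radial at $v$, and let $f:G\to V$ be a nonexpansive map such that $f(v)=v$. Suppose that:
\begin{enumerate}[label={\rm(A\arabic*)}]
\item\label{A1} the directional derivative $f'_v(x)$ exists for every $x\in E$;
\item\label{A2} the map $f'_v:E\to E$ has Property~{\rm(C)}.
\end{enumerate}
Then $v$ is the only fixed point of $f$ in $G$.
\end{theorem}

Note that $f'_v$ is homogeneous, and that it is nonexpansive in norm by~\ref{H1} and~\eqref{e-dir}, so that~\S\ref{sec-prel} applies to it.

\begin{remark}
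By Proposition~\ref{prop-C}\ref{c-F}, the theorem contains~\cite[Theorem~6.1]{AGN}. It is strictly more general. Consider the map $f(x)(t)=x(t/2)\vee(x(t)-1)$ on the space of continuous functions on $[0,1]$ vanishing at $0$. Here $f'_0(x)(t)=x(t/2)$, and (F) fails by~\cite[Remark~6.3]{AGN}. All the orbits of $f'_0$ tend uniformly to $0$, so (C) holds.
\end{remark}

The proof in~\cite{AGN} constructs approximate fixed points of $f'_v$, and uses (F) to pass to the limit. We rescale instead the distance to a second fixed point. The resulting function plays the role of the horofunctions used in~\cite{GV,Lins}.

\begin{lemma}\label{lem-key}
Make all the assumptions of Theorem~\ref{th-main} except~\ref{A2}. If $w\neq v$ is a fixed point of $f$, then $w-v$ belongs to a closed convex set which is invariant under $f'_v$ and does not contain $0$.
\end{lemma}
\begin{proof}
We may assume that $v=0$. Let $h=f'_0$ and $R=d(0,w)$. By~\ref{H3} and~\ref{H1}, there are a constant $c>0$ and points $z_n\in V$ such that
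\[
0<t_n:=\|z_n\|\to0\enspace,\qquad d(z_n,w)\leq R-ct_n\enspace.
\]
For $x\in E$, define
\[
P(x)=\limsup_{n\to\infty}\frac{d(t_nx,w)-R}{t_n}\enspace.
\]
We have $P(0)=0$. By~\ref{H1}, $P$ is finite and $|P(x)-P(y)|\leq\|x-y\|$. By~\ref{H2}, $P((1-s)x+sy)\leq\max(P(x),P(y))$ for $s\in[0,1]$. Thus, the sublevel sets of $P$ are closed and convex.

They are also invariant. Indeed, \eqref{e-dir} and~\ref{H1} give $d(t_nh(x),f(t_nx))=o(t_n)$, so that
\[
d(t_nh(x),w)\leq d(f(t_nx),f(w))+o(t_n)\leq d(t_nx,w)+o(t_n)\enspace.
\]
Hence $P(h(x))\leq P(x)$.

It remains to find a point at which $P$ is negative. This requires an argument, because $z_n/t_n$ need not have a cluster point. Choose $\tau>0$ so large that $\|y-w\|\leq1/\tau$ implies $y\in V$ and $d(y,w)\leq R/2$. When $\tau t_n<1$, write
\[
t_n\tau w=(1-\tau t_n)z_n+\tau t_nw_n\enspace,\qquad w_n:=w-\frac{1-\tau t_n}{\tau t_n}\,z_n\enspace.
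\]
Since $\|w_n-w\|\leq1/\tau$, Assumption~\ref{H2} yields $d(t_n\tau w,w)\leq\max(R-ct_n,R/2)$. Therefore $P(\tau w)\leq-c$, and the set $\set{x\in E}{P(\tau x)\leq-c}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
By Lemma~\ref{lem-key}, a second fixed point would contradict~\ref{A2}.
\end{proof}

\section{Optimality of Property (C)}\label{sec-conv}
In this section, we show that~\ref{A2} cannot be weakened, even if one assumes that the metric is complete, that it satisfies (L), and that $f$ is semidifferentiable.

\begin{theorem}\label{th-conv}
Let $E$ be a Banach space, and let $h:E\to E$ be a homogeneous nonexpansive map without Property~{\rm(C)}. Then there are a metric $d$ on $E$, an open set $G$ containing the open unit ball, and a $d$-nonexpansive map $f:G\to E$, such that:
\begin{enumerate}[label={\rm(\roman*)}]
\item $d$ is bi-Lipschitz equivalent to the norm distance, coincides with it on the unit ball, and satisfies~\ref{H1}, \ref{H2} and~{\rm(L)} at $v=0$;
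\item $f=h$ on the open unit ball;
\item $f$ has a nonzero fixed point.
\end{enumerate}
\end{theorem}

Thus, a homogeneous nonexpansive map $h$ forces uniqueness for all the data of Theorem~\ref{th-main} with $f'_v=h$ if, and only if, it has Property (C).

\begin{remark}
Theorem~\ref{th-conv} chooses the metric, and its set $G$ is not connected (which~\cite[Theorem~6.1]{AGN} allows). We do not know whether (L) can always be replaced by the exact midpoint condition (B3). For a prescribed metric, a condition weaker than (C) may suffice, see~\S\ref{sec-shapley} and~\S\ref{sec-ex}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th-conv}]
Let $B$ be the closed unit ball of $E$, and let $S^*$ be the unit sphere of $E^*$.

\emph{Step 1: a concave function that $h$ does not decrease.}
Let $K_0$ be a nonempty closed convex invariant set with $0\notin K_0$. The function $\delta=\operatorname{dist}(\cdot,K_0)$ is convex and $1$-Lipschitz, and $\delta\circ h\leq\delta$. Hence
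\[
q(x):=\lim_{t\to0^+}\frac{\delta(0)-\delta(tx)}{t}
\]
is homogeneous, superadditive and $1$-Lipschitz, and $q\circ h\geq q$. For $x\in K_0$, convexity gives $q(x)\geq\delta(0)$. Since $\delta(0)=\inf_{x\in K_0}\|x\|>0$, we get $\sup_Bq=1$. It follows that $M:=\set{\phi\in E^*}{\phi\geq q}$ is contained in $S^*$. By the Hahn-Banach theorem, $q=\min_{\phi\in M}\phi$.

Let $K=\set{x\in4B}{q(x)\geq1}$ and $m(\phi)=\inf_K\phi$. Given $0<\epsilon\leq1/2$, choose $e$ such that $q(e)\geq1$ and $\|e\|\leq1+\epsilon$. Then $x+(1-q(x))e\in K$ for all $x\in B$. Letting $\epsilon\to0$, we obtain
\begin{equation}\label{e-m}
m(\phi)\leq\phi(x)+1-q(x)\qquad\forall x\in B,\;\phi\in S^*\enspace.
\end{equation}
In particular $m\leq1$ on $S^*$, with equality on $M$.

\emph{Step 2: the metric.}
Fix $u$ such that $q(u)\geq3$, and let $L=\|u\|+4$ and $R=1+L$. Consider the symmetric convex sets
\begin{gather*}
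B_1=B\enspace,\qquad B_2=L^{-1}\conv\big(B\cup(u-K)\cup(K-u)\big)\enspace,\\
B_3=L^{-2}\conv\big(B\cup\{u,-u\}\big)\enspace.
\end{gather*}
They satisfy $B_1\supset B_2\supset B_3\supset L^{-2}B$. Setting $\beta_i(\phi)=\sup_{B_i}\phi$, we have $1=\beta_1\geq\beta_2\geq\beta_3\geq L^{-2}$ on $S^*$, and
\begin{align}
L\beta_2(\phi)&\geq\phi(u)-m(\phi)&&\forall\phi\in S^*\enspace,\label{e-b1}\\
L\beta_2(\phi)&=\phi(u)-1\enspace,\quad L^2\beta_3(\phi)=\phi(u)&&\forall\phi\in M\enspace.\label{e-b2}
\end{align}
For~\eqref{e-b2}, we used $m(\phi)=1$, $\phi(u)\geq3$ and $\sup_K\phi\leq4$.

Let $I_1=[0,1]$, $I_2=[1,R]$ and $I_3=[R,\infty)$. For $\phi\in S^*$, let $\sigma_\phi:\R\to\R$ be the odd continuous function with slope $\beta_i(\phi)$ on $I_i$, and let $g_\phi=\sigma_\phi^{-1}\circ\phi$. Since $g_{-\phi}=-g_\phi$, we may set
\[
d(x,y):=\sup_{\phi\in S^*}|g_\phi(y)-g_\phi(x)|=\sup_{\phi\in S^*}\big(g_\phi(y)-g_\phi(x)\big)\enspace.
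\]
Then $\|x-y\|\leq d(x,y)\leq L^2\|x-y\|$. The first inequality is an equality on $B$, because $g_\phi=\phi$ there. Every closed ball of $d$ is an intersection of slabs, so it is convex.

We now check (L). For $r\geq0$, let $r_i$ be the length of $[0,r]\cap I_i$, and let $C_r=\sum_ir_iB_i$. Then $\sigma_\phi(r)=\sup_{C_r}\phi$. If $\rho:=d(0,y)<r$, the Hahn-Banach theorem gives
\[
y\in\overline{C_\rho}\subset C_\rho+(r-\rho)B_3\subset C_r\enspace,
\]
so that $y=\sum_ir_iy_i$ with $y_i\in B_i$. Let $\gamma:[0,r]\to E$ be the path from $0$ to $y$ with velocity $y_i$ on $I_i$. As $\gamma(s)\in C_s$, we have $|g_\phi(\gamma(s))|\leq s$. If $s<s'$ lie in the same $I_i$, the slopes of $\sigma_\phi$ on $[-s',s']$ are at least $\beta_i(\phi)$, whereas $|\phi(y_i)|\leq\beta_i(\phi)$. So every $g_\phi\circ\gamma$ is $1$-Lipschitz, which proves (L).

\emph{Step 3: the map.}
For $\tau\geq0$, let $u_\tau=(1+\tau L^{-2})u$. Since $L^{-2}u\in B_3$ and all the slopes of $\sigma_\phi$ are at least $\beta_3(\phi)$, we have $d(u_\tau,u_{\tau'})\leq|\tau-\tau'|$. We claim that
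\begin{equation}\label{e-buse}
d(x,u_\tau)=R+\tau-q(x)\qquad\forall x\in B,\;\tau\geq0\enspace.
\end{equation}
For $\phi\in M$, \eqref{e-b2} gives $\sigma_\phi(R+\tau)=\phi(u_\tau)$. Thus $g_\phi(u_\tau)-g_\phi(x)=R+\tau-\phi(x)$, and maximizing over $M$ yields the inequality $\geq$. For the reverse inequality, it is enough to consider $\tau=0$. Let $\phi\in S^*$. The slopes of $\sigma_\phi$ are at most $1$ and $m(\phi)\leq1$, so by~\eqref{e-b1},
\[
\sigma_\phi(R-1+m(\phi))\geq1+L\beta_2(\phi)-(1-m(\phi))\geq\phi(u)\enspace.
\]
Hence $g_\phi(u)-g_\phi(x)\leq R-1+m(\phi)-\phi(x)$, which is at most $R-q(x)$ by~\eqref{e-m}. This proves the claim.

Let $w=u_1$, $G_1=\set{x}{\|x\|<1}$ and $G_2=\set{y}{d(y,w)<1}$. These open sets are disjoint by~\eqref{e-buse}. Define $f$ on $G=G_1\cup G_2$ by
\[
f(x)=h(x)\quad\text{if }x\in G_1\enspace,\qquad f(y)=u_{1-d(y,w)}\quad\text{if }y\in G_2\enspace.
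\]
Then $f(w)=w$, and $f$ is nonexpansive on $G_1$ and on $G_2$. For $x\in G_1$ and $y\in G_2$, \eqref{e-buse} and $q\circ h\geq q$ give
\[
d(f(x),f(y))=R+1-d(y,w)-q(h(x))\leq d(x,w)-d(y,w)\leq d(x,y)\enspace.\qedhere
\]
\end{proof}

\section{Deleting the Fredholm condition: a characterization of reflexivity}\label{sec-refl}
In this section, we ask when~\ref{A2} can be replaced by its most natural weakening:
\begin{enumerate}
\item[(A2$'$)] $0$ is the only fixed point of $f'_v$.
\end{enumerate}

\begin{theorem}\label{th-refl}
For a real Banach space $X$, the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{r1} $X$ is reflexive;
\item\label{r2} for every closed subspace $Y$ of $X$ and every equivalent norm on $Y$, Theorem~\ref{th-main} holds for $E=Y$ with {\rm(A2$'$)} in place of~\ref{A2};
\item\label{r3} for every closed subspace $Y$ of $X$ and every equivalent norm on $Y$, a nonexpansive $\cont^\infty$ map $f:Y\to Y$ such that $f(0)=0$ and $\id-f'_0$ is injective has no other fixed point.
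\end{enumerate}
If $X$ has a Schauder basis, it is enough to take $Y=X$ in~\ref{r2} and~\ref{r3}.
\end{theorem}

Theorem~\ref{th-oai} is used only for \ref{r1}$\Rightarrow$\ref{r2}. Independently of it, (A2$'$) suffices in every space with the fixed point property, by Proposition~\ref{prop-C}\ref{c-fpp}.

Recall that a basis of $Y$ is \emph{shrinking} if, for every $\phi\in Y^*$, the norm of $\phi$ on the span of the basis vectors of index at least $n$ tends to $0$. The next lemma is a nonlinear counterpart of the construction, by Fonf, Lin and Wojtaszczyk~\cite{FLW}, of a power bounded operator that is not mean ergodic. We start from the same data, and the new point is to make room for a second fixed point. Averaging maps with common fixed points is a device of Bruck~\cite{Bruck}.

\begin{lemma}\label{lem-nonshr}
Let $Y$ be a Banach space with a basis that is not shrinking. There are an equivalent norm on $Y$ and a $\cont^\infty$ map $f:Y\to Y$, nonexpansive in this norm, such that $f(0)=0$, $\id-f'_0$ is injective, and $f$ has a nonzero fixed point.
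\end{lemma}
\begin{proof}
There are $\phi\in Y^*$ and a bounded sequence $(x_n)_{n\geq1}$ of successive finitely supported blocks of the basis such that $\phi(x_n)=1$. Let $P_n$ be the basis projection on the indices up to the end of the support of $x_n$. The $P_n$ are uniformly bounded and tend pointwise to $\id$. Moreover $P_nP_k=P_{\min(n,k)}$, and $P_nx_k$ equals $x_k$ if $k\leq n$ and $0$ otherwise.

For $c\in\Delta_n:=\conv\{x_1,\dots,x_n\}$, define the linear operator
\[
A_{n,c}\,x=x-P_nx+\phi(P_nx)\,c\enspace.
\]
These operators are uniformly bounded, and they form a semigroup. Indeed, let $c'\in\Delta_k$. If $k\geq n$, then $A_{n,c}x-x$ lies in $P_k(Y)\cap\ker\phi$, on which $A_{k,c'}$ vanishes, so $A_{k,c'}A_{n,c}=A_{k,c'}$. If $k<n$, then $A_{k,c'}$ fixes $x-P_nx$ and sends $c$ to some $c''\in\Delta_n$, so $A_{k,c'}A_{n,c}=A_{n,c''}$. Hence
\[
|x|:=\max\big(\|x\|,\;\sup_{n,c}\|A_{n,c}\,x\|\big)
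\]
is an equivalent norm, in which every $A_{n,c}$ is nonexpansive.

Let $w=\sum_k2^{-k}x_k$ and $s_n=\phi(P_nw)=1-2^{-n}$. Let $c_1:\R\to\Delta_1$ be the constant map. For $n\geq2$, choose a smooth function $\chi_n:\R\to[0,1]$ with compact support in $(0,s_n)$ and integral $s_{n-1}$, and let
\[
c_n(t)=(1-\chi_n(t))\,x_n+\chi_n(t)\,s_{n-1}^{-1}P_{n-1}w\;\in\Delta_n\enspace.
\]
For all $n\geq1$, we have $c_n(0)=x_n$ and $\int_0^{s_n}c_n(t)\,dt=P_nw$. Therefore, the map
\[
R_n(x)=x-P_nx+\int_0^{\phi(P_nx)}c_n(t)\,dt
\]
fixes both $0$ and $w$. Its derivative at $x$ is $A_{n,c}$ with $c=c_n(\phi(P_nx))$, so $R_n$ is nonexpansive in the norm $|\cdot|$. Each derivative of $R_n$ of order $k\geq1$ is bounded on $Y$, say by $M_{n,k}$. Choose $a_n>0$ proportional to $2^{-n}/(1+\max_{k\leq n}M_{n,k})$, with $\sum_na_n=1$. Then $f=\sum_na_nR_n$ is nonexpansive and of class $\cont^\infty$, it fixes $0$ and $w\neq0$, and
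\[
f'_0=\sum_na_nA_{n,x_n}\enspace.
\]

Suppose that $f'_0(y)=y$ with $y\neq0$. Let $k$ be the least index such that $z:=P_ky\neq0$. The vector $P_kA_{n,x_n}y$ equals $z$ if $n<k$, $\phi(z)x_k$ if $n=k$, and $0$ if $n>k$. Applying $P_k$ to $f'_0(y)=y$, we get
\[
\Big(\sum_{n\geq k}a_n\Big)z=a_k\phi(z)\,x_k\enspace.
\]
Applying $\phi$ gives $\phi(z)\sum_{n>k}a_n=0$. So $\phi(z)=0$, and then $z=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-refl}]
Reflexivity passes to closed subspaces and to equivalent norms. Hence \ref{r1}$\Rightarrow$\ref{r2} follows from Theorem~\ref{th-main}, Proposition~\ref{prop-C}\ref{c-fpp} and Theorem~\ref{th-oai}. The implication \ref{r2}$\Rightarrow$\ref{r3} is clear, and \ref{r1}$\Rightarrow$\ref{r3} also follows directly from Theorem~\ref{th-main} and Proposition~\ref{prop-C}\ref{c-lin}.

Assume that $X$ is not reflexive. By a theorem of Pe\l czy\'nski~\cite{Pel}, some closed subspace $Y$ of $X$ has a basis that is not shrinking. If $X$ has a basis, a theorem of Zippin~\cite{Zip} allows us to take $Y=X$. Lemma~\ref{lem-nonshr} then contradicts~\ref{r3}.
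\end{proof}

\begin{remark}
No renorming is needed in $\ell^1$ or $c_0$. In $\ell^1$, take for $x_n$ the unit vectors $e_n$ and for $\phi$ the sum of the coordinates. Then $A_{n,c}$ sends every $e_k$ to a vector of norm one. In $c_0$, take the summing basis $x_n=e_1+\dots+e_n$ and $\phi(x)=x(1)$. The $i$th coordinate of $A_{n,c}\,x$ is then $c(i)x(1)+(1-c(i))x(n+1)$ if $i\leq n$, with $0\leq c(i)\leq1$, and it is $x(i)$ if $i>n$.
\end{remark}

\begin{remark}
We do not know whether subspaces can be avoided when $X$ has no basis. By Theorem~\ref{th-main} and Proposition~\ref{prop-C}, if $f$ violates~\ref{r3}, then $\id-f'_0$ is injective and its range is not dense, so $f'_0$ is not mean ergodic. Avoiding subspaces in~\ref{r3} would thus also remove the basis assumption from the characterization of reflexivity in~\cite{FLW}.
\end{remark}

\section{Fixed points of nonexpansive maps over proper cones}\label{sec-cones}
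In this section, $C$ is a \emph{proper} (closed, convex and pointed) cone with nonempty interior in a Banach space $X$, and $\leq$ is the associated order. For $x,y\in\Cint$, let $M(x/y)=\inf\set{b>0}{x\leq by}$. Thompson's metric is $\log\max(M(x/y),M(y/x))$, and Hilbert's metric is $\log(M(x/y)M(y/x))$. We fix $v\in\Cint$, and a functional $\psi\in X^*$, nonnegative on $C$, with $\psi(v)=1$. We treat two cases together:
\begin{itemize}
\item $V=\Cint$, $d$ is Thompson's metric, and $Y=X$;
\item $V=\Cint\cap\psi^{-1}(1)$, $d$ is Hilbert's metric, and $Y=\psi^{-1}(0)$.
\end{itemize}
Since Theorem~\ref{th-main} does not require completeness, it applies to cones that are not normal.

\begin{corollary}\label{cor-cone}
Let $G\ni v$ be relatively open in $V$ for the norm of $X$, and let $f:G\to V$ be $d$-nonexpansive, with $f(v)=v$. Assume that $f'_v(x)$ exists, in the norm of $X$, for all $x\in Y$. Then $v$ is the only fixed point of $f$ in each of the following cases:
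\begin{enumerate}[label={\rm(\roman*)}]
\item\label{k1} the range of $\id-f'_v$ is dense in $Y$;
\item\label{k2} $C$ is normal, $X$ is reflexive, and $0$ is the only fixed point of $f'_v$ in $Y$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $E$ be the space $Y$ equipped with the norm $\inf\set{a>0}{-av\leq x\leq av}$ in the first case, and with the norm $\inf\set{b-a}{av\leq x\leq bv}$ in the second. This norm is dominated by a multiple of the norm of $X$, because $v\in\Cint$. The set $V-v$ is open in $E$, and $G-v$ is radial at $0$. Assumption~\ref{H1} follows from the inequalities of~\cite[Lemma~2.3]{AGN}, which hold for every proper cone, and~\ref{H2} follows from the convexity of $C$.

To check~\ref{H3}, let $w\neq v$ and $z=(1-t)v+tw$. If $aw\leq v\leq bw$, then
\[
((1-t)a+t)w\leq z\leq((1-t)b+t)w\enspace.
\]
Take $a=e^{-d(v,w)}$ and $b=e^{d(v,w)}$ for Thompson's metric, and $a=1/M(w/v)$ and $b=M(v/w)$ for Hilbert's metric. In both cases $d(z,w)\leq d(v,w)-ct+o(t)$ for some $c>0$, whereas $d(z,v)=O(t)$.

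In case~\ref{k1}, the range of $\id-f'_v$ is a fortiori dense in $E$. In case~\ref{k2}, the norms of $E$ and $Y$ are equivalent~\cite[\S2.2]{AGN}, so $E$ is reflexive and Theorem~\ref{th-oai} applies. We conclude by Proposition~\ref{prop-C} and Theorem~\ref{th-main}.
\end{proof}

\begin{remark}
For cones that are not normal, \cite[Theorem~8.1]{AGN} assumes that $f$ is a continuous $k$-set contraction near $v$ with $k<1$, and that its semidifferential $h$ has no nonzero fixed point. This is a special case of~\ref{k1}. Indeed, it is shown in the proof of~\cite[Lemma~8.2]{AGN} that $h$ is then a $k$-set contraction with $\|x-h(x)\|\geq c\|x\|$ for some $c>0$. As $h$ is nonexpansive in $E$, the maps $\id-\lambda h$, $0\leq\lambda\leq1$, vanish only at $0$. So $\id-h$ has degree one on the unit ball. Its range contains a neighborhood of $0$, and it is all of $Y$ by homogeneity.
\end{remark}

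\section{Application to Shapley operators on a compact state space}\label{sec-shapley}
In this section, the metric is prescribed and the maps are defined on the whole space. Let $S$ be a compact Hausdorff space, and equip $\cont(S)$ with the sup-norm. By a \emph{Shapley operator}, we mean an order preserving map $F:\cont(S)\to\cont(S)$ such that $F(x+t)=F(x)+t$ for all constants $t$. Such a map is nonexpansive. An \emph{eigenvector} is a function $v$ such that $F(v)-v$ is constant. When the directional derivative $F'_v$ exists, it is a homogeneous Shapley operator.

Let $h$ be a homogeneous Shapley operator. Adapting the finite state notion of~\cite{AGH}, we call a nonempty closed set $A\subset S$ a \emph{dominion of Min} if $\max_Ah(x)\leq\max_Ax$ for all $x\in\cont(S)$. We call it a \emph{dominion of Max} if $\min_Ah(x)\geq\min_Ax$ for all $x$.

\begin{theorem}\label{th-shapley}
For a homogeneous Shapley operator $h$, the following are equivalent:
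\begin{enumerate}[label={\rm(\roman*)}]
\item\label{s1} every dominion of Min meets every dominion of Max;
\item\label{s2} if a Shapley operator $F$ has directional derivative $h$ at an eigenvector $v$, then every eigenvector of $F$ differs from $v$ by a constant;
\item\label{s3} the same holds for every Shapley operator that is semidifferentiable at $v$.
\end{enumerate}
\end{theorem}

The implication \ref{s1}$\Rightarrow$\ref{s2} follows the finite state idea of~\cite{AGH}, and uses no compactness of the operator. The work lies in the converse, for which we need a barrier around each dominion. Maxima and minima without a subscript are taken over $S$.

\begin{lemma}\label{lem-barrier}
Let $A$ be a dominion of Min, and let $U\supset A$ be open. There is a continuous function $\rho:S\to[0,1]$, equal to $0$ on $A$ and to $1$ outside $U$, such that
\[
\max(h(x)-\rho)\leq\max(x-\rho)+36\|x\|^2\qquad\text{whenever }\|x\|<1/4\enspace.
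\]
\end{lemma}
\begin{proof}
Let $U_1=U$. Given an open set $U_n\supset A$, choose a continuous $\theta_n:S\to[0,1]$ that vanishes near $A$ and equals $1$ outside $U_n$. Since $h(\theta_n)\leq0$ on $A$, there is an open set $U_{n+1}\supset A$ on which $\theta_n=0$ and $h(\theta_n)\leq1/n$. The sets $U_n$ are nested. The function
\[
\rho=\sum_{n\geq1}\frac{\theta_n}{n(n+1)}
\]
satisfies $\rho\leq1/n$ on $U_n$ and $\rho\geq1/n$ outside $U_n$.

Let $t=\|x\|<1/4$ and $m=\max(x-\rho)$, so that $m\geq-t$. Considering separately $U_n$ and its complement, we see that $x\leq m+1/n+2t\theta_n$ on $S$. Applying $h$, we get
\begin{equation}\label{e-Un}
h(x)\leq m+(1+2t)/n\qquad\text{on }U_{n+1}\enspace.
\end{equation}
Let $s\in S$. If $\rho(s)\geq2t$, then $h(x)(s)-\rho(s)\leq-t\leq m$. If $s$ belongs to every $U_n$, then $h(x)(s)\leq m$ by~\eqref{e-Un}. In the remaining case, $\rho(s)<2t<1/2$, so $s\in U_{n+1}\setminus U_{n+2}$ for some $n\geq1$. Then $1/(n+2)\leq\rho(s)<2t$, whence $1/n<6t$. By~\eqref{e-Un},
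\[
h(x)(s)-\rho(s)\leq m+\frac{2}{n(n+2)}+\frac{2t}{n}\leq m+24t^2+12t^2\enspace.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-shapley}]
\ref{s1}$\Rightarrow$\ref{s2}: Since $F$ is nonexpansive, the constant $\lambda=F(v)-v$ is the same for all eigenvectors. Replacing $F$ by $x\mapsto F(v+x)-v-\lambda$, we may assume that $v=0$ and that the eigenvectors are the fixed points. Suppose that $w$ is a nonconstant fixed point, normalized by $\min w=0$, and let $A=w^{-1}(0)$. For $t>0$, the inequality $tx\leq w+\max(tx-w)$ gives $F(tx)\leq w+\max(tx-w)$. Therefore
\[
\max_AF(tx)/t\leq\max(x-w/t)\enspace.
\]
When $t\to0^+$, the right hand side tends to $\max_Ax$, by compactness of $S$. So $A$ is a dominion of Min. Dually, the set where $w$ is maximal is a dominion of Max. These two sets are disjoint, which contradicts~\ref{s1}.

\ref{s2}$\Rightarrow$\ref{s3} is clear.

\ref{s3}$\Rightarrow$\ref{s1}: Suppose that $A$ and $A'$ are disjoint dominions of Min and of Max, and choose disjoint open sets $U\supset A$ and $U'\supset A'$. Let $\rho$ be given by Lemma~\ref{lem-barrier}. Let $\rho'$ be given by the same lemma applied to $A'$, $U'$ and the operator $x\mapsto-h(-x)$, so that
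\[
\min(h(x)+\rho')\geq\min(x+\rho')-36\|x\|^2\qquad\text{whenever }\|x\|<1/4\enspace.
\]
The function $w=\rho-\rho'$ equals $-1$ on $A$ and $1$ on $A'$. The functions $w+1$ and $\rho$ coincide on $U$, and both are at least $1$ outside $U$. Hence $\max(y-w)=\max(y-\rho)+1$ when $\|y\|<1/4$. Similarly, $\min(y-w)=\min(y+\rho')-1$. Using these identities for $y=x$ and $y=h(x)$, we obtain, for $\|x\|<1/4$,
\begin{equation}\label{e-sand}
w+\min(x-w)-36\|x\|^2\leq h(x)\leq w+\max(x-w)+36\|x\|^2\enspace.
\end{equation}
Now define, with pointwise lattice operations,
\[
F(x)=\big(w+\min(x-w)\big)\vee\Big(h(x)\wedge\big(w+\max(x-w)\big)\Big)\enspace.
\]
This is a Shapley operator, and $F(w)=w$. By~\eqref{e-sand}, $\|F(x)-h(x)\|\leq36\|x\|^2$ near $0$. Thus $F(0)=0$, and $F$ is semidifferentiable at $0$ with $F'_0=h$. Since $w$ is not constant, \ref{s3} fails.
\end{proof}

\section{An example of zero-sum game}\label{sec-ex}
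To illustrate Theorem~\ref{th-shapley}, let $T:S\to S$ be continuous, and consider a token that moves from $s$ to $T(s)$ at no cost. Each player may interrupt this motion by paying one unit, Min deciding first. The stage is then played according to a Shapley operator $F_1$ if Max paid, and $F_2$ if Min paid. These operators are arbitrary, except that $F_1(0)=F_2(0)=0$. The Shapley operator of the game is
\[
F(x)=\big((x\circ T)\vee(F_1(x)-1)\big)\wedge(F_2(x)+1)\enspace.
\]
For $\|x\|\leq1/2$, we have $F(x)=h(x):=x\circ T$, so $0$ is an eigenvector and $F'_0=h$. For either player, the dominions of $h$ are the nonempty closed sets $A$ such that $T(A)\subset A$.

Let first $T$ be the rotation of $\R/\Z$ by an irrational number $\alpha$. The only dominion is the whole circle, so the eigenvectors of $F$ are the constants, whatever $F_1$ and $F_2$ are. This cannot be obtained from~\cite[Corollary~10.5]{AGN}, because (F) fails: consider the functions $\cos(2\pi n_js)$, where $n_j\to\infty$ and $n_j\alpha\to0$ modulo $1$.

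The same uniqueness holds for every minimal map $T$. If such a map has two invariant probability measures, their difference is a nonzero invariant functional on $\cont(S)/\R$, so the map induced by $h$ on this quotient does not have Property (C). For Shapley operators, the dominion condition therefore covers cases that (C) does not.

Let finally $T$ be the doubling map of $\R/\Z$. A fixed point of $h$ is constant on the dyadic rationals, hence constant. However, $\{0\}$ and $\{1/3,2/3\}$ are disjoint dominions. By Theorem~\ref{th-shapley}, some Shapley operator with Fr\'echet derivative $h$ at the eigenvector $0$ has a nonconstant eigenvector. Hence, the assumption (F) cannot simply be deleted from~\cite[Corollary~10.5]{AGN} either.

\begin{thebibliography}{GLM06}
\bibitem[AG03]{AG} M.~Akian and S.~Gaubert. Spectral theorem for convex monotone homogeneous maps, and ergodic control. \emph{Nonlinear Anal.}, 52:637--679, 2003.
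\bibitem[AGH20]{AGH} M.~Akian, S.~Gaubert, and A.~Hochart. A game theory approach to the existence and uniqueness of nonlinear Perron-Frobenius eigenvectors. \emph{Discrete Contin. Dyn. Syst.}, 40:207--231, 2020. arXiv:1812.09871.
\bibitem[AGN16]{AGN} M.~Akian, S.~Gaubert, and R.~Nussbaum. Uniqueness of the fixed point of nonexpansive semidifferentiable maps. \emph{Trans. Amer. Math. Soc.}, 368:1271--1320, 2016. arXiv:1201.1536.
\bibitem[Bru73]{Bruck} R.~E. Bruck. Properties of fixed-point sets of nonexpansive mappings in Banach spaces. \emph{Trans. Amer. Math. Soc.}, 179:251--262, 1973.
\bibitem[FLW01]{FLW} V.~P. Fonf, M.~Lin, and P.~Wojtaszczyk. Ergodic characterizations of reflexivity of Banach spaces. \emph{J. Funct. Anal.}, 187:146--162, 2001.
\bibitem[GLM06]{GLM} J.~Garc\'ia-Falset, E.~Llorens-Fuster, and E.~M. Mazcu\~n\'an-Navarro. Uniformly nonsquare Banach spaces have the fixed point property for nonexpansive mappings. \emph{J. Funct. Anal.}, 233:494--514, 2006.
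\bibitem[GV12]{GV} S.~Gaubert and G.~Vigeral. A maximin characterisation of the escape rate of non-expansive mappings in metrically convex spaces. \emph{Math. Proc. Cambridge Philos. Soc.}, 152:341--363, 2012.
\bibitem[Kir65]{Kirk} W.~A. Kirk. A fixed point theorem for mappings which do not increase distances. \emph{Amer. Math. Monthly}, 72:1004--1006, 1965.
\bibitem[KN81]{KN} E.~Kohlberg and A.~Neyman. Asymptotic behavior of nonexpansive mappings in normed linear spaces. \emph{Israel J. Math.}, 38:269--275, 1981.
\bibitem[Lin21]{Lins} B.~Lins. Nonexpansive maps with surjective displacement. arXiv:2108.03097, 2021.
\bibitem[MV91]{MV} P.~Mazet and J.-P. Vigu\'e. Points fixes d'une application holomorphe d'un domaine born\'e dans lui-m\^eme. \emph{Acta Math.}, 166:1--26, 1991.
\bibitem[Nus88]{Nus} R.~D. Nussbaum. Hilbert's projective metric and iterated nonlinear maps. \emph{Mem. Amer. Math. Soc.}, 75(391), 1988.
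\bibitem[Ope26]{OAI} OpenAI. Fixed points of nonexpansive maps in reflexive Banach spaces. Preprint, September 24, 2026. \url{https://github.com/openai/math}.
\bibitem[Pel62]{Pel} A.~Pe\l czy\'nski. A note on the paper of I.~Singer ``Basic sequences and reflexivity of Banach spaces''. \emph{Studia Math.}, 21:371--374, 1962.
\bibitem[Zip68]{Zip} M.~Zippin. A remark on bases and reflexivity in Banach spaces. \emph{Israel J. Math.}, 6:74--79, 1968.
\end{thebibliography}
\end{document}
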